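# A short proof of the Licata–Sabloff criterion for rational Seifert surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Licata and Sabloff proved that a knot in a Seifert fibered space is rationally null-homologous if and only if its labeled diagram admits a formal rational Seifert surface with a compatible fiber distribution. They also built a rational Seifert surface from these data. We give a short, self-contained proof, for links and for each prescribed order. A section of the fibration that misses the link turns the labels into Seifert invariants. One direction is then a count of intersection numbers. In the other, the surface is a level set of a circle-valued function that we write down.

## 1. The theorem

Let $\pi\colon M\to\Sigma$ be an oriented Seifert fibered space over a compact, connected, oriented surface, possibly with boundary. The fibers are the orbits of a circle action, and $F$ denotes a regular fiber.

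Let $L\subset\operatorname{int}M$ be a nonempty oriented link in general position: it misses the exceptional fibers, and $\Gamma=\pi(L)$ is immersed with only transverse double points, called *crossings*. A *region* is a component of $\Sigma\setminus\Gamma$. It is *outer* if it meets $\partial\Sigma$, and *inner* otherwise.

The *vertices* of $\Gamma$ are its crossings, together with one marked point on each connected component of $\Gamma$ that has no crossing. A crossing has four *corners* and a marked point has two.

**Labels.** Over each crossing, $L$ cuts the fiber into two arcs. Choose one and call it the *chord*. A particular choice is made in [LS], but any choice will do here.

Cut $M$ along $\pi^{-1}(\Gamma)$, and let $M_R$ be the piece over an inner region $R$. The arcs of $L$ over $\partial R$, joined by the chords at the corners, form a multicurve $L_R\subset\partial M_R$, oriented like $\partial R$. The *defect* $n(R)\in\mathbb Q$ is determined by
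$$[L_R]=n(R)[F]\quad\text{in }H_1(M_R;\mathbb Q). \tag{1}$$
We show in Section 3 that (1) has a unique solution. For outer regions put $n(R)=0$. The *labeled diagram* is $\Gamma$ together with the defects and the invariants of the exceptional fibers.

This is the defect of [LS, Definition 2.1]. There one lifts $L_R$ to a trivial circle bundle over an $A$-fold branched cover of $R$, takes its total degree $d$ in the fiber direction, and sets $n(R)=d/A$. The lift is homologous to $d$ fibers, so pushing forward gives $A[L_R]=d[F]$.

**Definitions** ([LS, Definitions 3.1 and 3.2]). A *formal rational Seifert surface of order $r\ge1$* assigns an integer $m(R)$ to each region, zero on outer regions, so that:

- **(S1)** the order of each exceptional fiber over $R$ divides $m(R)$;
- **(S2)** along each edge of $\Gamma$, $\;m(\text{left region})-m(\text{right region})=r$;
- **(S3)** $\sum_R m(R)n(R)=0$.

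A *compatible fiber distribution* assigns an integer $f(x)$ to each corner $x$, so that the values around each vertex sum to $0$ and the values in each region $R$ sum to $-m(R)n(R)$.

A *rational Seifert surface of order $r$* is a map of a compact oriented surface $S$ into $M$ that embeds $\operatorname{int}S$ in $M\setminus L$ and restricts to an orientation-preserving $r$-fold covering $\partial S\to L$.

**Theorem.** *For each integer $r\ge 1$ the following are equivalent.*

- **(a)** *$r[L]=0$ in $H_1(M;\mathbb Z)$.*
- **(b)** *The labeled diagram admits a formal rational Seifert surface of order $r$.*
- **(c)** *The labeled diagram admits a formal rational Seifert surface of order $r$ with a compatible fiber distribution.*
- **(d)** *$L$ bounds a rational Seifert surface of order $r$.*

*Moreover, every formal rational Seifert surface $m$ has a compatible fiber distribution, and is realized by a rational Seifert surface whose intersection number with a regular fiber over $R$ is $m(R)$.*

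The marked points and the vanishing of $m$ on outer regions are not mentioned in [LS]. Both conventions are vacuous for a knot diagram with a crossing on a closed surface. In the remaining cases the statement fails without them; see Section 6.

## 2. Previous work and what is new

The main results of Licata and Sabloff are (a)⇒(c) and (c)⇒(d) [LS, Theorems 1.1 and 1.2]. Their diagrams extend Turaev's shadows of links in circle bundles [T]. The arXiv version of [LS] treats knots, and the journal version treats links.

Theirs is the only earlier proof I know. For (a)⇒(c), they subdivide the regions and build a cell decomposition of $M$ adapted to the knot. For (c)⇒(d), they use the fiber distribution to draw curves on the boundary of a neighborhood of the knot and the crossing fibers. They span these curves over the regions, and extend across a solid torus at each crossing by finger moves, saddle moves and cappings. That every $m$ has a compatible fiber distribution is stated in [LS, Remark 3.4], with the proof left to the reader.

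Later constructions of spanning surfaces treat lens spaces [Z], integral homology spheres [AM], and null-homologous links in surgery presentations [K]. They use other kinds of diagrams and do not address (b) or (c). The equivalence of (a) and (d) is standard (see [BE, CG] for knots), but we do not assume it.

**What is new is the proof.** It has two ingredients.

1. We choose a section that misses the link and its chords. The defects are then sums of Seifert invariants. This replaces the cell decomposition.
2. We give each strand a function that vanishes exactly on that strand, and at a crossing we multiply the two functions. This replaces the curve patterns and all the moves. The construction remains explicit and does not use the fiber distribution.

The background ideas are classical: Seifert invariants relative to a chosen section [NR], Alexander's numbering of regions, and spanning surfaces as level sets of circle-valued maps, as in [M]. We use only elementary algebraic and differential topology, and no result of [LS].

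## 3. A section that misses the link

Choose disjoint closed discs $D_1,\dots,D_q\subset\operatorname{int}\Sigma\setminus\Gamma$: a small disc about the image of each exceptional fiber, and further discs so that every region contains at least one. Put
$$\Sigma^\circ=\Sigma\setminus\bigcup_i\operatorname{int}D_i,\qquad V_i=\pi^{-1}(D_i).$$
Each $V_i$ is a solid torus. We regard $S^1$ as the unit circle in $\mathbb C$.

**Lemma.** *There is a trivialization $\pi^{-1}(\Sigma^\circ)=\Sigma^\circ\times S^1$ in which $\Sigma^\circ\times\{1\}$ misses $L$ and the chords. Put $c_i=\partial D_i\times\{1\}$, and write the meridian of $V_i$ as $\alpha_ic_i+\beta_iF$, where $\alpha_i\geq1$ is the order of the core fiber and $\gcd(\alpha_i,\beta_i)=1$. Then for each inner region,*
$$n(R)=-\sum_{D_i\subset R}\frac{\beta_i}{\alpha_i}. \tag{2}$$

*Proof.* Over each vertex choose a point off $L$ and the chords. Over an edge, the complement of the corresponding strand is a bundle of open intervals. So these points extend to a section over $\Gamma$ that misses $L$ and the chords.

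Every region has been punctured, so $\Sigma^\circ$ deformation retracts onto a graph containing $\Gamma$. The section extends over this graph because the fibers are connected, and then over $\Sigma^\circ$ by homotopy lifting. Perturb it to be smooth. The circle action now gives the trivialization.

On each boundary torus of $M_R$, the curves of $L_R$ and $\partial R\times\{1\}$ are disjoint and both run once around the base circle, so they are homologous. The surface $(R\cap\Sigma^\circ)\times\{1\}$ then gives, in $H_1(M_R;\mathbb Q)$,
$$[L_R]=\sum_{D_i\subset R}[c_i]=-\sum_{D_i\subset R}\frac{\beta_i}{\alpha_i}\,[F].$$
Finally, $[F]\ne0$ in this group. Indeed, $R$ has a boundary circle along $\Gamma$, so $F$ and the $c_i$ are independent before the $V_i$ are filled in. Filling kills only the span of the classes $\alpha_ic_i+\beta_iF$, which does not contain $F$. ∎

Let $m$ be any integer function on the regions that vanishes on the outer ones. Write $m_i$ for its value on the region containing $D_i$, and define $d_i\in\mathbb Q$ by
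$$\alpha_id_i+\beta_im_i=0. \tag{3}$$
By (2), $m(R)n(R)=\sum_{D_i\subset R}d_i$ for every region. Since $\gcd(\alpha_i,\beta_i)=1$, we obtain
$$\text{(S1)}\iff\text{every }d_i\in\mathbb Z,\qquad\qquad \text{(S3)}\iff\sum_i d_i=0. \tag{4}$$

We need one more observation. The fibers $F_{\rm left}$ and $F_{\rm right}$ on the two sides of an edge cobound a vertical annulus that $L$ pierces once. So if $\mu$ is the positive meridian of that strand, then
$$[F_{\rm left}]-[F_{\rm right}]=[\mu]\quad\text{in }H_1(M\setminus L). \tag{5}$$

## 4. From homology to the diagram

**Proof of (a)⇒(b).** Choose a 2-chain in $\operatorname{int}M$ with boundary $rL$. Intersection with it is a homomorphism $\varphi\colon H_1(M\setminus L)\to\mathbb Z$. It takes the value $r$ on each meridian of $L$ and vanishes on cycles in $\partial M$.

Let $m(R)$ be the value of $\varphi$ on a regular fiber over $R$. Then $m$ vanishes on outer regions, and (5) gives (S2).

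The meridian of $V_i$ bounds a disc missing $L$, so $\alpha_i\varphi(c_i)+\beta_im_i=0$. Hence $d_i=\varphi(c_i)$ is an integer. The surface $\Sigma^\circ\times\{1\}$ also misses $L$, so $\sum_i\varphi(c_i)=0$. By (4), conditions (S1) and (S3) hold. ∎

**Proof of (b)⇒(c).** Let $m$ be any formal rational Seifert surface. The numbers $w_R=m(R)n(R)=\sum_{D_i\subset R}d_i$ are integers with sum $0$.

Form a bipartite graph whose nodes are the regions and the vertices of $\Gamma$, with one edge for each corner, joining its region to its vertex. This graph is connected, because $\Sigma$ is connected and the regions on the two sides of an edge of $\Gamma$ have corners at a common vertex.

Fix a region $R_0$ and start with $f=0$. For each region $R\ne R_0$, choose a path from $R$ to $R_0$ and add $-w_R,+w_R,\dots,-w_R,+w_R$ to $f$ on its successive edges. This changes the sum at $R$ by $-w_R$, the sum at $R_0$ by $+w_R$, and no other sum. In the end the sum is $0$ at each vertex and $-w_R$ at each $R\neq R_0$. At $R_0$ it is $\sum_{R\ne R_0}w_R=-w_{R_0}$. ∎

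## 5. From the diagram to a surface

**Proof of (b)⇒(d).** Let $m$ be any formal rational Seifert surface of order $r$. We construct a map $u\colon M\setminus L\to S^1$ of degree $r$ on each meridian of $L$, and take a level set. Let $z$ be the fiber coordinate on $\Sigma^\circ\times S^1$.

*Step 1: a function that vanishes exactly on $L$.* Thicken $\Gamma$ to a thin immersed band $L\times[0,1]\to\operatorname{int}\Sigma^\circ$ that overlaps itself only in one square at each crossing. Use coordinates $(p,t)$ on the band, with $(p,\frac12)\mapsto\pi(p)$ and $t$ increasing to the left.

Let $a(p)\in S^1$ be the fiber coordinate of the point $p\in L$. By the Lemma, $a(p)\ne1$. Put
$$b(p,t,z)=\frac{tz-(1-t)\,a(p)}{t-(1-t)\,a(p)}.$$
Comparing absolute values shows that the numerator and denominator can vanish only when $t=\frac12$. So the denominator never vanishes, and the numerator vanishes exactly when $t=\frac12$ and $z=a(p)$, that is, on the strand. Also
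$$b=1\ \text{ when }t=0,\qquad b=z\ \text{ when }t=1. \tag{6}$$

Define $v\colon\Sigma^\circ\times S^1\to\mathbb C$ by
$$
v=\begin{cases}
z^{m(R)} & \text{over the part of a region $R$ outside the band},\\[2pt]
z^{m(R)}\,b^{\,r} & \text{over the band outside the squares, with $R$ the region on its right},\\[2pt]
z^{m(R)}\,b_1^{\,r}\,b_2^{\,r} & \text{over a square, with $R$ the region to the right of both strands}.
\end{cases}
$$
Here $b_1$ and $b_2$ are the functions $b$ of the two strands.

The formulas agree where their domains meet, by (6) and (S2). On leaving the band of a strand to the right, its factor $b^r$ becomes $1$ and $R$ does not change. On leaving to the left, that factor becomes $z^r$, and in the next formula $m(R)$ is larger by $r$.

Thus $v$ is continuous and vanishes exactly on $L$. By (5) and (S2), $v/|v|$ has degree $r$ on each meridian of $L$.

*Step 2: extension over the solid tori.* By (4), the $d_i$ are integers with sum $0$. For each $i\geq2$, join $\partial D_i$ to $\partial D_1$ by a thin strip in $\Sigma^\circ\setminus\partial\Sigma$. The strips may cross $\Gamma$ and one another. Let $g_i\colon\Sigma^\circ\to S^1$ equal $1$ off the $i$th strip and wind once across it, with degree $1$ on $\partial D_i$ and hence $-1$ on $\partial D_1$. Then $g=\prod_{i\ge2}g_i^{d_i}$ has degree $d_i$ on $\partial D_i$ for every $i$, including $i=1$. On $(\Sigma^\circ\times S^1)\setminus L$, set
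$$u=(g\circ\pi)\,\frac{v}{|v|}.$$
The factor $g\circ\pi$ is defined across $L$, so $u$ still has degree $r$ on each meridian of $L$. Near $\partial M$ we have $u=1$, since $m$ vanishes on outer regions.

On the meridian of $V_i$, the degree of $u$ is $\alpha_id_i+\beta_im_i$, which is $0$ by (3). Write $V_i=D^2\times S^1$, with second coordinate $\zeta$. On $\partial V_i$ we then have $u=\zeta^je^{\sqrt{-1}\,h}$ for an integer $j$ and a real function $h$. Coning $h$ over the meridian discs extends $u$ over $V_i$. So $u$ is defined on all of $M\setminus L$.

*Step 3: the level set.* On a punctured tubular neighborhood of a component of $L$, let $\theta$ and $s$ be the meridional and longitudinal angles. There
$$u=e^{\sqrt{-1}\,(r\theta+ks+\psi)}$$
for an integer $k$ and a real function $\psi$. Cut off $\psi$ so that it vanishes near $L$. Then make $u$ smooth by a small perturbation away from $L$ and $\partial M$. Neither change affects the degree of $u$ on any loop.

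The preimage of a regular value other than $1$ is an embedded surface, closed as a subset of $M\setminus L$ and disjoint from $\partial M$. It is co-oriented by $u$, hence oriented. Near $L$ it is given by $r\theta+ks\equiv\text{const}\pmod{2\pi}$. So it meets each small meridian disc in $r$ radii, and the meridian crosses each of them positively.

Adding an endpoint on $L$ to each radius gives a compact oriented surface whose boundary covers $L$ positively $r$ times. This is a rational Seifert surface of order $r$. Its intersection number with a loop in $M\setminus L$ is the degree of $u$ on that loop. For a regular fiber over $R$ this is $m(R)$. ∎

The implications (c)⇒(b) and (d)⇒(a) are immediate, so the Theorem is proved.

## 6. Complements

Nothing in this section is needed for the Theorem.

**Connectedness.** Some authors require a rational Seifert surface of a knot $K$ to be connected. Any component of our surface with nonempty boundary is a connected rational Seifert surface, of some order $r'$ with $1\le r'\le r$. Since $r'[K]=0$, we have $r'=r$ when $r$ is the order of $[K]$.

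**The two conventions are needed.** In the Hopf fibration of $S^3$, take a knot over an embedded circle and wind it around the fiber so that both defects are nonzero. The knot is null-homologous. Without a marked point there are no corners, so a fiber distribution would force $m=0$ on both regions, contrary to (S2).

Next let $\Sigma$ be an annulus, $M=\Sigma\times S^1$, and $K=\text{core}\times\{\text{pt}\}$. Both defects vanish when computed in the product trivialization. If $m$ could be nonzero on outer regions, then $m=(1,0)$ and $f=0$ would satisfy all the conditions. But $[K]$ has infinite order.

**The Thurston–Bennequin formula.** In [LS], the moves at the crossings are also used to compute the rational Thurston–Bennequin number. Our setup gives this directly as well.

Let $K$ be a knot with a formal rational Seifert surface $m$ of order $r$, and let $K'$ be its push-off in the positive fiber direction. Regard $K$ as a knot in the thickened surface $\Sigma^\circ\times(S^1\setminus\{1\})$, and let $\operatorname{wr}$ be the writhe of its diagram. Let $\varphi$ be intersection with the surface of Section 5, so that $\operatorname{lk}_{\mathbb Q}(K,K')=\varphi(K')/r$ and $\varphi(c_i)=d_i$.

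Slide $K'$ up the fibers to $\Gamma\times\{1\}$. It passes through $K$ once at each crossing. As in $\mathbb R^3$, each passage contributes a meridian times the sign of the crossing, so
$$\varphi(K')=r\operatorname{wr}+\varphi(\Gamma\times\{1\}).$$
By (S2), the chain $\sum_Rm(R)\,(R\cap\Sigma^\circ)$ has boundary $r\Gamma-\sum_im_i\,\partial D_i$. Hence $r\varphi(\Gamma\times\{1\})=\sum_im_id_i=\sum_Rm(R)^2n(R)$, and
$$\operatorname{lk}_{\mathbb Q}(K,K')=\operatorname{wr}+\frac1{r^2}\sum_Rm(R)^2\,n(R). \tag{7}$$
Quadratic expressions of this shape are familiar from Turaev's theory of shadows.

Suppose that $\Gamma$ has a crossing and that the chords are those of [LS], for which every crossing is negative. Let $f$ be a compatible fiber distribution. Around a crossing the multiplicities have the form $c+r,\,c,\,c-r,\,c$. Let $f_+$ and $f_-$ be the values of $f$ at the corners of largest and smallest multiplicity. Substituting $m(R)n(R)=-\sum_{x\in R}f(x)$ in (7), and using that $f$ sums to zero at each crossing, gives
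$$\operatorname{lk}_{\mathbb Q}(K,K')=\frac1r\sum_{\text{crossings}}(-r-f_++f_-).$$
If $K$ is Legendrian for a contact structure transverse to the fibers, the left side is $\operatorname{tb}_{\mathbb Q}(K)$, and this is the formula of [LS, Proposition 5.1].

In [LS, Example 3.3] there is one crossing, $r=5$, and $(m,n)=(6,-\frac12),(1,-1),(-4,-1)$. Formula (7) gives $-1-\frac{35}{25}=-\frac{12}{5}$, in agreement with their value.

## References

[AM] L. V. Alegria and W. W. Menasco, *A Seifert algorithm for integral homology spheres*, arXiv:2405.14805.

[BE] K. L. Baker and J. B. Etnyre, *Rational linking and contact geometry*, arXiv:0901.0380.

[CG] D. Calegari and C. Gordon, *Knots with small rational genus*, Comment. Math. Helv. 88 (2013), 85–130.

[K] G. Kim, *An algorithm for Seifert surfaces in 3-manifolds via surgery presentations*, arXiv:2602.20441.

[LS] J. E. Licata and J. M. Sabloff, *Rational Seifert surfaces in Seifert fibered spaces*, Pacific J. Math. 258 (2012), 199–221; arXiv:1108.2182. Statement numbers refer to the arXiv version.

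[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[NR] W. D. Neumann and F. Raymond, *Seifert manifolds, plumbing, μ-invariant and orientation reversing maps*, in Algebraic and Geometric Topology, Lecture Notes in Math. 664, Springer, 1978, 163–196.

[T] V. G. Turaev, *Shadow links and face models of statistical mechanics*, J. Differential Geom. 36 (1992), 35–74.

[Z] H. Zhang, *A construction of rational Seifert surface in lens space*, arXiv:2211.03210.
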